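# A short proof of the compatibility of Odesskii's elliptic brackets

Claude

*Autonomous unpublished manuscript*

## Introduction

Poisson brackets on the same manifold are called compatible if all their linear combinations satisfy the Jacobi identity. A compatible pair is a bihamiltonian structure, and the Lenard scheme turns the Casimir elements of its linear combinations into functions in involution [1].

The main theorem of Odesskii's paper [2] gives three explicit compatible quadratic brackets on $\mathbb C^n$, for every $n$, whose generic linear combination is an elliptic Poisson structure $q_n(\mathcal E)$. We give a short proof of this theorem. The compatibility follows from two commutation relations for a $2\times2$ matrix.

Recall the definition of $q_n(\mathcal E)$. For an elliptic curve $\mathcal E=\mathbb C/\Gamma$, the Feigin–Odesskii algebra $Q_n(\mathcal E,\eta)$ has generators $x_a$, $a\in\mathbb Z/n\mathbb Z$, and relations

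$$\sum_{s\in\mathbb Z/n\mathbb Z}\frac{x_{b-s}\,x_{a+s}}{\theta_{b-a-s}(-\eta)\,\theta_s(\eta)}=0,\qquad a\ne b \tag{1}$$

(see [3]; the functions $\theta_a$ are defined in the Appendix). As $\eta\to0$, these relations take the form $x_ax_b-x_bx_a=\eta\{x_a,x_b\}+O(\eta^2)$, and the bracket so obtained is $q_n(\mathcal E)$. It is defined up to a nonzero factor, which is the choice of scale for the coordinate $\eta$.

In [2] the theorem is obtained from a realization of the brackets by elliptic functions, with the Jacobi identity and the expansion in a basis left to the reader. The closest later proof, and the simplest known to us, is that of Odesskii and Wolf [4], who enlarge the family to nine brackets. They uniformize the curve and derive the Jacobi identity from the classical limit of a shuffle algebra, followed by a gauge transformation. A separate computation in three cases shows that the bracket is an affine function of the coefficients of the curve, and this gives compatibility. Hua and Polishchuk [5] derive the compatibility of the induced brackets on $\mathbb P^{n-1}$ from shifted Poisson structures on moduli stacks.

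Our starting point is the known algebraic form $(y_1+y_2)/(t_2-t_1)$ of the kernel of the bracket on a curve $y^2=P(t)$, see [2,4,5,6]. The new step is to replace $y$ by a traceless matrix $M(t)$ acting on a space that does not depend on the curve, and the invariant vector field by $M\partial+\partial M$. The bracket is then linear in $M$ by definition. One commutator gives the Jacobi identity for all linear combinations at once, including the degenerate ones. Thus compatibility needs no elliptic functions, no quantization, no verification of linearity and no passage from generic to special parameters. The reduction of the Jacobi identity to the classical Yang–Baxter equation is a standard idea [7], and we write it out. Yang–Baxter operators on spaces of functions go back to Shibukawa and Ueno, see [8].

The paper is arranged as follows. In **§1** we prove that the three brackets are Poisson and compatible (Proposition 1 of [2]). In **§2** we deduce their functional realization (Proposition 2 of [2]). In **§3** we identify the generic combination with $q_n(\mathcal E)$, by the method of Feigin and Odesskii. The **Appendix** contains the facts on elliptic and theta functions used in §2 and §3. The further results of [2] on symplectic leaves and Casimir elements are neither used nor reproved here.

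## §1. Three Poisson structures from one matrix

Let $V=\mathbb C[w,w^{-1}]$, with basis $e_\alpha=w^\alpha$, and put $t=w^2$. We write $a(t)e_0+b(t)e_3$ as the column $\binom ab$, so that $V$ becomes the space of Laurent polynomials in $t$ with values in $\mathbb C^2$. Let $\partial$ be the derivative of a column with respect to $t$. For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\mathbb C^3$ put

$$M=\begin{pmatrix}0&\lambda_1t^3-\frac14\lambda_2t-\frac14\lambda_3\\ \lambda_1&0\end{pmatrix},\qquad D=M\partial+\partial M=2M\partial+M'.$$

Both operators are linear in $\lambda$. The square $M^2$ is the scalar $P(t)=\lambda_1(\lambda_1t^3-\frac14\lambda_2t-\frac14\lambda_3)$, and

$$[D,t]=2M,\qquad [D,M]=[\partial,M^2]=P'(t). \tag{2}$$

For $\lambda=(1,0,0)$ the action on the basis is

$$Me_\alpha=e_{\alpha+3},\qquad De_\alpha=\alpha e_{\alpha+1}. \tag{3}$$

For $\lambda=(0,k,1-k)$ with $k=0$ or $1$, both operators annihilate $e_{2\alpha}$, and

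$$Me_{2\alpha+3}=-\tfrac14e_{2\alpha+2k},\qquad De_{2\alpha+3}=-\tfrac{2\alpha+k}{4}\,e_{2\alpha+2k-2}. \tag{4}$$

An element of $V^{\otimes m}$ is a Laurent polynomial in $w_1,\dots,w_m$, or equivalently a Laurent polynomial in $t_1,\dots,t_m$ with values in $(\mathbb C^2)^{\otimes m}$. A subscript on $M$ or $D$ indicates the factor in which it acts. Let $\operatorname{Sym}$ be the sum of all $m!$ permutations of the factors. We identify $S^mV$ with the symmetric tensors by $f_1\cdots f_m=\operatorname{Sym}(f_1\otimes\dots\otimes f_m)$. Products such as $e_\alpha e_\beta$ are always taken in the polynomial algebra $S^*V$. We write $f\wedge g=f\otimes g-g\otimes f$.

Fix $n\in\mathbb C$. On rational functions of $t_1,\dots,t_m$ with values in $(\mathbb C^2)^{\otimes m}$ define the operators

$$K_{ij}=\frac{M_i+M_j}{t_j-t_i},\qquad R_{ij}=nK_{ij}+D_i-D_j=-R_{ji}.$$

For $f,g\in V$ put

$$\{f,g\}_\lambda=R_{12}(f\wedge g)=\operatorname{Sym}R_{12}(f\otimes g). \tag{5}$$

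This expression is linear in $\lambda$, so it has the form $\lambda_1\{f,g\}_1+\lambda_2\{f,g\}_2+\lambda_3\{f,g\}_3$.

**Proposition 1.** *For all $n\in\mathbb C$ and $\lambda\in\mathbb C^3$, formula (5) defines a quadratic Poisson bracket on $S^*V$. If $n\in\mathbb N$, then $\mathbb C[e_0,e_2,e_3,\dots,e_n]$ is a Poisson subalgebra. Thus $\{,\}_1,\{,\}_2,\{,\}_3$ are compatible Poisson structures on $\mathbb C^n$.*

**Proof.** *Absence of a pole.* At $t_1=t_2$ the tensor $f\wedge g$ takes values in $\Lambda^2\mathbb C^2$, where $M_1+M_2$ acts as $\operatorname{tr}M=0$. Hence $(M_1+M_2)(f\wedge g)$ is divisible by $t_2-t_1$, and $\{f,g\}\in S^2V$. We extend the bracket to $S^*V$ by the Leibniz rule.

*The Jacobi identity.* It suffices to check it on $f,g,h\in V$. We have $\{f,g\}h=\operatorname{Sym}R_{12}(f\otimes g\otimes h)$, so the Leibniz rule gives $\{f,\omega\}=\operatorname{Sym}R_{12}(f\otimes\omega)$ for $\omega\in S^2V$. The tensor $\Omega=f\otimes(g\wedge h)+g\otimes(h\wedge f)+h\otimes(f\wedge g)$ is totally skew. Therefore

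$$\{f,\{g,h\}\}+\text{cyclic}=\operatorname{Sym}R_{12}R_{23}\,\Omega=\big([R_{12},R_{23}]+[R_{23},R_{31}]+[R_{31},R_{12}]\big)\Omega .$$

All the $t_i$ and $M_j$ commute, so the $K_{ij}$ commute with each other. The $D_i$ also commute with each other. Thus $[R_{12},R_{23}]=-n[D_2,K_{12}+K_{23}]$, and the operator in parentheses is $-n$ times the cyclic sum of $[D_1+D_2,K_{12}]$. By (2) and the quotient rule,

$$[D_1+D_2,K_{12}]=\frac{P'(t_1)+P'(t_2)}{t_2-t_1}-2\,\frac{P(t_2)-P(t_1)}{(t_2-t_1)^2}=\lambda_1^2\,(t_2-t_1). \tag{6}$$

For the last equality, note that the middle expression vanishes for $P=1$ and $P=t$, and equals $t_2-t_1$ for $P=t^3$. The cyclic sum of $t_2-t_1$ is zero, as required.

*The subalgebra.* Let $f,g$ lie in the span of $e_0,e_2,\dots,e_n$. The vectors $e_0,e_2,e_3,\dots$ span the columns polynomial in $t$, and the first step shows that $\{f,g\}$ is polynomial in $t_1,t_2$. Since $\{f,g\}$ is symmetric, it remains to show that its degree in $w_1$ is at most $n$. Write

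$$(t_2-t_1)R_{12}=(nM_1-t_1D_1)+\big(nM_2+t_2D_1+(t_1-t_2)D_2\big).$$

By (3) and (4), the second summand raises the degree in $w_1$ by at most $2$. The first sends $e_\alpha$ to $\lambda_1(n-\alpha)e_{\alpha+3}$ plus lower terms, which has degree at most $n+2$ when $\alpha\le n$. Hence $(w_2^2-w_1^2)\{f,g\}$ has degree at most $n+2$ in $w_1$. ∎

To recognize the brackets of [2], we write (5) in the basis $e_\alpha$. As in [2], let $S_d(e_a,e_b)=\sum_{s\ge0}e_{a+ds}e_{b-ds}$. In each difference of such sums below, all but finitely many terms cancel.

**Proposition 2.** *The brackets $\{,\}_1,\{,\}_2,\{,\}_3$ are those of [2, formulas (1)]. Namely,*

$$\{e_\alpha,e_\beta\}_1=\tfrac n2\big(S_1(e_{\alpha+1},e_\beta)-S_1(e_{\beta+1},e_\alpha)\big)+(\alpha-n)e_{\alpha+1}e_\beta-(\beta-n)e_\alpha e_{\beta+1},$$

*and for $k=0,1$,*

$$\begin{aligned}
\{e_{2\alpha},e_{2\beta}\}_{3-k}&=0,\\
\{e_{2\alpha},e_{2\beta+3}\}_{3-k}&=\tfrac n8\big(S_2(e_{2\beta+2k},e_{2\alpha-2})-S_2(e_{2\alpha},e_{2\beta+2k-2})\big)+\tfrac{2\beta+k}4e_{2\alpha}e_{2\beta+2k-2},\\
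\{e_{2\alpha+3},e_{2\beta+3}\}_{3-k}&=\tfrac n4\big(S_2(e_{2\beta+2k},e_{2\alpha+1})-S_2(e_{2\alpha+2k},e_{2\beta+1})\big)\\
&\qquad-\tfrac{2\alpha+k}4e_{2\alpha+2k-2}e_{2\beta+3}+\tfrac{2\beta+k}4e_{2\alpha+3}e_{2\beta+2k-2}.
\end{aligned}$$

**Proof.** Formula (5) says that $\{f,g\}=nK_{12}(f\wedge g)+(Df)g-f(Dg)$. The last two terms are given by (3) and (4). For the first bracket, $K_{12}=\frac{w_1^3+w_2^3}{w_2^2-w_1^2}=\frac{w_1w_2}{w_2-w_1}+w_2-w_1$, so

$$K_{12}(e_\alpha\wedge e_\beta)=\tfrac12\operatorname{Sym}\frac{e_{\alpha+1}\wedge e_{\beta+1}}{w_2-w_1}+e_\alpha e_{\beta+1}-e_{\alpha+1}e_\beta .$$

For the other two brackets, $K_{12}(e_{2\alpha}\wedge e_{2\beta})=0$, and (4) gives

$$\begin{aligned}
K_{12}(e_{2\alpha}\wedge e_{2\beta+3})&=\tfrac18\operatorname{Sym}\frac{e_{2\beta+2k}\wedge e_{2\alpha}}{w_2^2-w_1^2},\\
K_{12}(e_{2\alpha+3}\wedge e_{2\beta+3})&=\tfrac14\operatorname{Sym}\frac{e_{2\beta+2k}\otimes e_{2\alpha+3}-e_{2\alpha+2k}\otimes e_{2\beta+3}}{w_2^2-w_1^2}.
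\end{aligned}$$

Each fraction is a finite geometric progression: if $a+b=a'+b'$ and $a\equiv a'\pmod d$, then

$$\operatorname{Sym}\frac{e_a\otimes e_b-e_{a'}\otimes e_{b'}}{w_2^d-w_1^d}=S_d(e_a,e_{b-d})-S_d(e_{a'},e_{b'-d}).$$

Substitution gives the stated formulas. ∎

**Remark.** The proof of Proposition 1 also works for any traceless matrix $M=At^2+Bt+C$. Then $\deg P\le4$, and the right side of (6) becomes $\frac16(P''(t_2)-P''(t_1))$, whose cyclic sum is again zero. For $v\in\mathbb C^2$, the operator $nM-tD$ sends $t^av$ to $(n-2a-2)t^{a+2}Av$ plus lower terms. So for even $n$ the polynomial columns of degree less than $n/2$ generate a Poisson subalgebra. This gives Poisson brackets on $\mathbb C^n$ depending linearly on nine parameters; compare [4].

## §2. Realization by elliptic functions

Let $\Gamma\subset\mathbb C$ be a lattice with invariants $g_2,g_3$. Denote by $\mathcal F$ the space of elliptic functions with poles only in $\Gamma$, and by $\mathcal F_n$ its subspace where the order of the pole is at most $n$. We identify $\mathcal F$ with the polynomial columns in $V$ by

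$$e_{2\alpha}=\wp^\alpha,\qquad e_{2\alpha+3}=-\tfrac12\wp^\alpha\wp'\qquad(\alpha\ge0).$$

Then $\mathcal F_n$ is the span of $e_0,e_2,\dots,e_n$, and elements of $\mathcal F\otimes\mathcal F$ are functions of two variables $z_1,z_2$.

**Proposition 3.** *For $\lambda=(1,g_2,g_3)$ and $f,g\in\mathcal F$,*

$$\{f,g\}_\lambda=\Big(n\big(\zeta(z_1-z_2)-\zeta(z_1)+\zeta(z_2)\big)-\partial_{z_1}+\partial_{z_2}\Big)\big(f(z_1)g(z_2)-g(z_1)f(z_2)\big). \tag{7}$$

*In particular, the right side defines a Poisson bracket on $S^*\mathcal F$ for every $n\in\mathbb C$, and on $S^*\mathcal F_n$ for $n\in\mathbb N$.*

**Proof.** Put $t=\wp$ and $y=-\frac12\wp'$. Since $y^2=P(t)$, the matrix $M$ is multiplication by $y$. By the addition formula (8) of the Appendix, $K_{12}$ is multiplication by $\zeta(z_1-z_2)-\zeta(z_1)+\zeta(z_2)$. Finally, $dt/dz=-2y$ and $dy/dz=-P'(t)$, so

$$-\frac d{dz}\big(a(t)+b(t)y\big)=2Pb'+P'b+2a'y=D(a+by).$$

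Thus (7) is (5), and the last assertion follows from Proposition 1. ∎

## §3. The classical limit of the elliptic algebra

**Proposition 4.** *Let $n\in\mathbb N$ and $\lambda_1(\lambda_2^3-27\lambda_1\lambda_3^2)\ne0$. Then the bracket $\{,\}_\lambda$ on $\mathbb C^n$ is isomorphic to $q_n(\mathcal E)$, where $\mathcal E$ is the elliptic curve with invariants $g_2=\lambda_2/\lambda_1$ and $g_3=\lambda_3/\lambda_1$.*

**Proof.** Since $g_2^3\ne27g_3^2$, there is a lattice $\Gamma$ with these invariants, and $\{,\}_\lambda$ is $\lambda_1$ times the bracket (7). Rescaling $z$ multiplies (7) by a nonzero constant, so we may assume that $\Gamma=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$. We use the notation of the Appendix.

Represent the noncommutative monomial $x_ax_b$ by the function $\theta_b(z_1)\theta_a(z_2)$. Then $W=\theta_a\wedge\theta_b$ represents $x_bx_a-x_ax_b$. In identity (10) replace $(z_1,z_2)$ by $(z_1-\eta,z_2+\eta)$ and multiply by $\eta$. The left side becomes a nonzero multiple of the relation (1). The right side becomes

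$$W+\eta\,\widetilde RW+O(\eta^2),\qquad\text{where }\ \widetilde R=n\rho(z_1-z_2)-\partial_{z_1}+\partial_{z_2}.$$

Passing to commuting variables means applying $\operatorname{Sym}$, which doubles the symmetric tensor $\widetilde RW$. So $q_n(\mathcal E)$ is the bracket $\{\theta_a,\theta_b\}=2\widetilde R(\theta_a\wedge\theta_b)$ on $S^*\Theta_n$.

Put $c=\frac{n-1}{2n}$. The map $f(z)\mapsto f(z-c)\,\theta(z-c)^n$ is an isomorphism $\mathcal F_n\to\Theta_n$. The operator $\widetilde R$ commutes with simultaneous shifts of $z_1,z_2$, so this map pulls it back to

$$n\big(\rho(z_1-z_2)-\rho(z_1)+\rho(z_2)\big)-\partial_{z_1}+\partial_{z_2}.$$

Since $\rho(z)-\zeta(z)$ is a constant multiple of $z$, this is the operator in (7). ∎

## Appendix. Elliptic and theta functions

We use the following classical facts [9, Chapters XX and XXI]. The Weierstrass functions of a lattice satisfy $\wp'^2=4\wp^3-g_2\wp-g_3$, $\zeta'=-\wp$ and

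$$\zeta(z_1-z_2)-\zeta(z_1)+\zeta(z_2)=\frac12\,\frac{\wp'(z_1)+\wp'(z_2)}{\wp(z_1)-\wp(z_2)}. \tag{8}$$

Every pair $(g_2,g_3)$ with $g_2^3\ne27g_3^2$ comes from a lattice.

Let $\Gamma=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$, and write $\mathbf e(z)=e^{2\pi iz}$. The function

$$\theta(z)=\sum_{m\in\mathbb Z}(-1)^m\,\mathbf e\big(mz+\tfrac{m(m-1)}2\tau\big)$$

has simple zeros at the points of $\Gamma$ and no other zeros. It satisfies $\theta(z+1)=\theta(z)$ and $\theta(z+\tau)=\theta(-z)=-\mathbf e(-z)\theta(z)$. The function $\rho=\theta'/\theta-\pi i$ is odd and differs from $\zeta$ by a constant multiple of $z$. In particular, $\theta(z)=\theta'(0)\,z\,(1+\pi iz+O(z^2))$.

Let $\Theta_n$ be the space of entire functions with $f(z+1)=f(z)$ and $f(z+\tau)=-\mathbf e(-nz)f(z)$. It has the basis

$$\theta_a(z)=\mathbf e\Big(az+\frac a{2n}+\frac{a(a-n)}{2n}\tau\Big)\prod_{m=0}^{n-1}\theta\Big(z+\frac{m+a\tau}n\Big),\qquad a\in\mathbb Z/n\mathbb Z$$

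(see [3, Appendix A] or [10, §2]). The zeros of $\theta_a$ are simple and lie in $\frac1n\Gamma$, and $\theta_a(0)=0$ exactly when $a=0$. The definition gives

$$\theta_a\big(z+\tfrac1n\big)=\mathbf e\big(\tfrac an\big)\theta_a(z),\qquad \theta_a\big(z+\tfrac\tau n\big)=\mathbf e\big(-z-\tfrac1{2n}+\tfrac{n-1}{2n}\tau\big)\theta_{a+1}(z). \tag{9}$$

The following identity is due to Feigin and Odesskii, see [3,10]. For $a\ne b$ and $W=\theta_a(z_1)\theta_b(z_2)-\theta_b(z_1)\theta_a(z_2)$,

$$\theta_0'(0)\,\theta_{b-a}(0)\sum_{s\in\mathbb Z/n\mathbb Z}\frac{\theta_{a+s}(z_1+\eta)\,\theta_{b-s}(z_2-\eta)}{\theta_s(\eta)\,\theta_{b-a-s}(-\eta)}=\frac{n\,\theta'(0)\,\theta(z_1-z_2+n\eta)}{\theta(z_1-z_2)\,\theta(n\eta)}\,W. \tag{10}$$

To prove it, fix $z_1,z_2$ with $z_1-z_2\notin\Gamma$ and regard both sides as functions of $\eta$. By (9) and the functional equations of $\theta$, both have period $\frac1n$ and are multiplied by $\mathbf e(z_2-z_1)$ under $\eta\mapsto\eta+\frac\tau n$. Both are holomorphic outside $\frac1n\Gamma$ and have principal part $W/\eta$ at $0$; on the left only $s=0$ and $s=b-a$ contribute to it. Their difference is therefore an entire function $\sum_m c_m\mathbf e(mn\eta)$ with $c_m\,\mathbf e(m\tau)=c_m\,\mathbf e(z_2-z_1)$. Since $z_1-z_2\notin\Gamma$, every $c_m$ is zero.
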